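\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sol}{\mathrm{sol}}

\title[Minimal systems of John equations]{Minimal systems of John equations for the ray transform on Sobolev spaces of symmetric tensor fields}
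\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishnan and Sharafutdinov proved that, for $n\ge3$, the full system of John equations describes the range of the ray transform on the Sobolev spaces $H^{(r,s)}_t$ of solenoidal $m$-tensor fields on $\Rb^n$, where $r\ge0$ is an integer and $-(n-1)/2<t<(n-2)/2$. We extend this theorem to all real $r,s,t$. For $r\ge-1/2$, we also determine all subsystems, and all systems of linear combinations of John equations, that describe the range. A system does so if and only if the angular smoothness $r$ is not less than an explicit critical index of the system. The minimal number of John equations is $n-2$ for $-1/2\le r<m+1$, and is $\max\{1,\lceil n-1-2(r-m)\rceil\}$ for $r\ge m+1$. The bound $-1/2$ cannot be lowered in either statement.
\end{abstract}

\maketitle

\section{Introduction}

The ray transform $I$ assigns to a symmetric $m$-tensor field on $\Rb^n$ its integrals over straight lines. Lines depend on $2n-2$ parameters, so for $n\ge3$ the function $If$ is subject to consistency conditions. These were found by John \cite{J} for functions on $\Rb^3$, by Helgason \cite{Hel} for functions on $\Rb^n$, and by Sharafutdinov \cite[Theorem 2.10.1]{Sh} for tensor fields. They form a large system of differential equations of order $2(m+1)$, the \emph{John equations}. Together with a parity condition, this system describes the range of $I$ on the Schwartz space.

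The corresponding problem in Sobolev spaces was solved for functions in \cite{Sh4}. For tensor fields, Krishnan and Sharafutdinov \cite{KS1} introduced Hilbert spaces $H^{(r,s)}_t$ on which $I$ is an isometry. Here $s$ measures spatial smoothness, $r$ measures angular smoothness, and $t$ is the exponent of a weight at zero frequency. The main theorem of \cite{KS2} says that the John equations describe the range on these spaces if $r\ge0$ is an integer and $-(n-1)/2<t<(n-2)/2$. The planar case, where no differential equations occur, was later settled by Agrawal, Krishnan and Sharafutdinov \cite{AKS}.

The John system is highly redundant, and the problem of finding a minimal equivalent subsystem is raised in the introduction of \cite{KS2}. Several reductions are known for smooth data. Nadirashvili, Sharafutdinov and Vl\u adu\c t \cite{NSV} reduced the system to one equation for $n=3$. Denisiuk \cite{De} described the range by $\binom{n+m-2}{m+1}$ equations of order $2(m+1)$. For $m=0$, Gonzalez \cite{Go} replaced the system with one invariant equation of order four.

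We solve the problem in the spaces $H^{(r,s)}_t$ for all real $s,t$ and all real $r\ge-1/2$. To each system $\Pc$ of linear combinations of John equations we attach a number $r(\Pc)$, which is read off from the real zeros of the symbols. The system describes the range if and only if $r\ge r(\Pc)$. It follows that the least number of John equations describing the range is
\begin{equation}\label{N}
N(n,m,r)=\max\Big\{1,\ \min\big\{n-2,\ \lceil n-1-2(r-m)\rceil\big\}\Big\}.
\end{equation}
Thus $n-2$ equations suffice for every rank $m$, and no fewer suffice if $r<m+1$. Starting at $r=m+1$, one equation is saved with each half of an angular derivative, until only one is left. For even $m$, real linear combinations of John equations give no further saving.

For the full John system we prove the range characterization for all real $r,s,t$. We do not classify subsystems for $r<-1/2$. We do show that both the criterion and formula \eqref{N} fail for every such $r$ when $n\ge4$ and $m\ge1$.

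The first step of the proof is taken from \cite[Section 4]{KS2}. After the Fourier transform in $x$, the John equations become equations with constant coefficients for a homogeneous function of the direction $\xi$. We then apply a second Fourier transform, in $\xi$. Fourier transforms of homogeneous functions are a standard tool of integral geometry on the sphere, see \cite{Ko}. In our problem, solutions lying outside the range turn into distributions supported on a real algebraic set, and it remains to decide when a Sobolev space contains such a distribution. The earlier range theorems are not used.

\section{Preliminaries and statement of the main results}

Throughout the paper, $n\ge3$ and $m\ge0$ are integers, and functions are complex valued.

\subsection{The ray transform and the slice theorem}
Oriented lines are identified with points of $T\Sb^{n-1}=\{(x,\xi)\in\Rb^n\times\Rb^n: |\xi|=1,\ \la x,\xi\ra=0\}$. For a Schwartz tensor field $f\in\Sc(\Rb^n;S^m\Rb^n)$,
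\[
If(x,\xi)=\int_{-\infty}^\infty\la f(x+\tau\xi),\xi^m\ra\,d\tau .
\]
This function lies in $\Sc(T\Sb^{n-1})$ and has \emph{parity $m$}, that is, it is multiplied by $(-1)^m$ when $\xi$ is replaced with $-\xi$. A subscript $\pi(m)$ indicates the subspace of elements of parity $m$.

Fourier transforms are unitary, with the kernel $e^{-\I\la y,x\ra}$. On $T\Sb^{n-1}$ the transform is taken in $x\in\xi^\perp$. By \cite[Section 2.1]{Sh},
\begin{equation}\label{slice}
\wh{If}(y,\xi)=\sqrt{2\pi}\,\la\wh f(y),\xi^m\ra\qquad\big((y,\xi)\in T\Sb^{n-1}\big).
\end{equation}
The field $f$ is \emph{solenoidal} if $\sum_py_p\wh f_{pi_2\dots i_m}(y)=0$; there is no condition for $m=0$.

We use polar coordinates $y=\rho\om$. Put
\[
V=\{(\om,\xi)\in\Sb^{n-1}\times\Sb^{n-1}:\la\om,\xi\ra=0\},\qquad
\vp_\rho(\om,\xi)=\wh\vp(\rho\om,\xi)\quad(\rho>0).
\]
The projection $\pr:V\to\Sb^{n-1}$, $\pr(\om,\xi)=\om$, has the $(n-2)$-dimensional spheres $S_\om=\Sb^{n-1}\cap\om^\perp$ as its fibers. The group $SO(n)$ acts transitively on $V$ and preserves the measure $d\om\,d\xi$.

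\subsection{Systems of John equations}
The vector fields
\[
X_i=\partial_{x_i}-\xi_i\la\xi,\partial_x\ra,\qquad
\Xi_i=\partial_{\xi_i}-x_i\la\xi,\partial_x\ra-\xi_i\la\xi,\partial_\xi\ra
\]
are tangent to $T\Sb^{n-1}$ and satisfy $\wh{X_i\vp}=\I y_i\wh\vp$ and $\wh{\Xi_i\vp}=\Xi_i\wh\vp$, see \cite{KMSS}. In polar coordinates, $\Xi_i$ becomes the vector field $\partial_{\xi_i}-\om_i\la\xi,\partial_\om\ra-\xi_i\la\xi,\partial_\xi\ra$ on $V$, for which we keep the same notation. Set
\[
\Jc^{(k)}_{ij}=X_i\Xi_j-X_j\Xi_i-k(\xi_iX_j-\xi_jX_i).
\]
The John equations, in the intrinsic form of \cite{KS2}, are
\begin{equation}\label{john}
\Jc^{(0)}_{i_1j_1}\Jc^{(1)}_{i_2j_2}\cdots\Jc^{(m)}_{i_{m+1}j_{m+1}}\vp=0\qquad(1\le i_a<j_a\le n).
\end{equation}

Let $v_{ij}=\om_ie_j-\om_je_i\in\om^\perp$. Then
\begin{equation}\label{tang}
\om_i\Xi_j-\om_j\Xi_i=\la v_{ij},\partial_\xi\ra-\la v_{ij},\xi\ra\la\xi,\partial_\xi\ra,
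\end{equation}
and therefore
\[
(\Jc^{(k)}_{ij}\vp)_\rho=\I\rho\Big(\la v_{ij},\partial_\xi\ra+\la v_{ij},\xi\ra\big(k-\la\xi,\partial_\xi\ra\big)\Big)\vp_\rho .
\]
The operator in parentheses extends a function from $S_\om$ to $\om^\perp\setminus\{0\}$ with homogeneity $k$, differentiates it along $v_{ij}$, and restricts the result to $S_\om$. Each differentiation lowers the homogeneity by one. Hence the operator in \eqref{john} depends only on the monomial $p_{i_1j_1}\cdots p_{i_{m+1}j_{m+1}}$ in commuting variables $p_{ij}$ $(i<j)$. By linearity, each homogeneous polynomial $P$ of degree $m+1$ in these variables defines an operator $P(\Jc)$, and
\begin{equation}\label{DP}
(P(\Jc)\vp)_\rho=(\I\rho)^{m+1}D_P\vp_\rho,\qquad
D_Pu=P\big(\la v_{ij},\partial_\xi\ra\big)\big(|\xi|^mu(\om,\xi/|\xi|)\big)\Big|_V .
\end{equation}
Here $D_P$ is a differential operator on $V$ acting along the fibers. The \emph{symbol} of $P$ is the function
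\[
\wt P(\om,\eta)=P\big((\om_i\eta_j-\om_j\eta_i)_{i<j}\big)\qquad\big((\om,\eta)\in V\big).
\]

By a \emph{system} we mean a finite set $\Pc$ of homogeneous polynomials of degree $m+1$, with complex coefficients, whose symbols do not all vanish identically. Subsystems of \eqref{john} are the systems consisting of monomials.

\subsection{The spaces $H^{(r,s)}_t$ for real indices}
The action of $SO(n)$ on $V$ is generated by the vector fields
\[
R_{ij}=\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i}+\om_i\partial_{\om_j}-\om_j\partial_{\om_i}.
\]
The operator $\Omega=-\sum_{i<j}R_{ij}^2$ is elliptic, so its eigenspaces $E_\lambda$ are finite dimensional and consist of smooth functions. Every $u\in\Dc'(V)$ has an expansion $u=\sum u_\lambda$ with $u_\lambda\in E_\lambda$. Operators commuting with $SO(n)$ preserve each $E_\lambda$. One such operator is $\Delta_\xi=-\sum_i\Xi_i^2$. Since $\Xi_i=\sum_j\xi_jR_{ji}$, we have $\Xi_i^*=-\Xi_i+(n-1)\xi_i$ and $\sum\xi_i\Xi_i=0$. Thus $\Delta_\xi=\sum\Xi_i^*\Xi_i\ge0$, as in \cite{KS1}. For $r\in\Rb$, let $W^r$ be the Hilbert space of all $u\in\Dc'(V)$ with
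\begin{equation}\label{Wr}
\|u\|_{W^r}^2=\sum_\lambda\big((1+\Delta_\xi)^ru_\lambda,u_\lambda\big)_{L^2(V)}<\infty .
\end{equation}

Let $\Sc_0$ denote the Schwartz functions, or tensor fields, whose Fourier transforms have compact support in $\{y\neq0\}$.

\begin{definition}\label{def}
Let $r,s,t\in\Rb$. The space $H^{(r,s)}_t(T\Sb^{n-1})$ is the completion of $\Sc_0(T\Sb^{n-1})$ in the norm
\begin{equation}\label{norm}
\|\vp\|^2=\frac{\Gamma(\frac{n-1}2)}{4\pi^{(n+1)/2}}\int_0^\infty\|\vp_\rho\|^2_{W^r}\,\rho^{2t+n-2}(1+\rho^2)^{s-t}\,d\rho .
\end{equation}
The space $H^{(r,s)}_{t,\sol}(\Rb^n;S^m\Rb^n)$ is the completion of the space of solenoidal fields $f\in\Sc_0(\Rb^n;S^m\Rb^n)$ in the norm $\|If\|_{H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1})}$.
\end{definition}

Thus $H^{(r,s)}_t(T\Sb^{n-1})$ is the space of all measurable functions $\rho\mapsto\vp_\rho\in W^r$ for which \eqref{norm} is finite, and the ray transform extends to an isometric embedding
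\begin{equation}\label{I}
I:H^{(r,s)}_{t,\sol}(\Rb^n;S^m\Rb^n)\to H^{(r,s+1/2)}_{t+1/2,\pi(m)}(T\Sb^{n-1}).
\end{equation}
For large $t$ these completions do not consist of tempered distributions, but they always act on test functions from $\Sc_0$. We understand the equation $P(\Jc)\vp=0$ in this weak sense. By \eqref{DP}, it means that
\begin{equation}\label{weak}
D_P\vp_\rho=0\quad\text{in }\Dc'(V)\quad\text{for almost every }\rho>0 .
\end{equation}
The next proposition, proved in Section 3, compares these conventions with those of \cite{KS1,KS2} and describes the domain of \eqref{I} without reference to $I$.

\begin{proposition}\label{P:spaces}
{\rm(a)} If $r\ge0$ is an integer and $t>-n/2$, the two spaces in \eqref{I} are those of \cite{KS1,KS2}.

{\rm(b)} If $-n/2<t<(n-2)/2$, each $\vp\in H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1})$ is a tempered distribution, and \eqref{weak} holds if and only if $P(\Jc)\vp=0$ in $\Sc'(T\Sb^{n-1})$.

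{\rm(c)} For real $r\ge0$, the squared norm of $H^{(r,s)}_{t,\sol}(\Rb^n;S^m\Rb^n)$ is equivalent to
\[
\int_0^\infty\|\wh f(\rho\,\cdot)\|^2_{H^r(\Sb^{n-1})}\,\rho^{2t+n-1}(1+\rho^2)^{s-t}\,d\rho .
\]
\end{proposition}

\subsection{The critical index and the main theorem}
Given a system $\Pc$, put
\[
Z=\{(\om,\eta)\in V:\wt P(\om,\eta)=0\text{ for all }P\in\Pc\},\qquad Z_\om=\{\eta\in S_\om:(\om,\eta)\in Z\}.
\]
These are real algebraic sets. Let $z(\Pc)$ be the largest integer $j$ such that $\dim Z_\om=j$ on a set of $\om$ of positive measure, where $\dim\emptyset=-1$. Since $V$ is connected and $Z\ne V$, the set $Z$ has measure zero. Hence $-1\le z(\Pc)\le n-3$.

One more integer is needed if $z(\Pc)=0$. Let $Z_\om=\{\pm\eta_1,\dots,\pm\eta_\nu\}$ consist of $2\nu$ points, and let $j^k_\eta g$ denote the $k$-jet at $\eta$ of a function $g$ on $S_\om$. Consider the linear map of finite dimensional spaces
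\begin{equation}\label{B}
B_k(\om):\big(q,(h_{a,P})\big)\mapsto\Big(j^k_{\eta_a}\Big(q+\sum_{P\in\Pc}h_{a,P}\,\wt P(\om,\cdot)\Big)\Big)_{a=1}^\nu .
\end{equation}
Here $q$ is a form (homogeneous polynomial) of degree $m$ on $\om^\perp$, each $h_{a,P}$ is a $k$-jet at $\eta_a$, and the target is the direct sum of the spaces of $k$-jets at $\eta_1,\dots,\eta_\nu$. Surjectivity of $B_k(\om)$ means that Hermite interpolation of order $k$ by forms of degree $m$ is possible modulo the symbols. Let $k(\Pc)$ be the least $k\ge0$ such that $B_k(\om)$ fails to be surjective on a set of $\om$ of positive measure, and let $k(\Pc)=\infty$ if there is no such $k$.

The \emph{critical index} of the system is
\begin{equation}\label{crit}
r(\Pc)=\begin{cases}
m+\dfrac{z(\Pc)+1}{2}&\text{if }z(\Pc)\ge1,\\[2mm]
m+\dfrac12-k(\Pc)&\text{if }z(\Pc)=0,\\[2mm]
-\infty&\text{if }z(\Pc)=-1.
\end{cases}
\end{equation}
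We say that $\Pc$ \emph{characterizes the range} of \eqref{I} if this range equals
\[
\big\{\vp\in H^{(r,s+1/2)}_{t+1/2,\pi(m)}(T\Sb^{n-1}):P(\Jc)\vp=0\text{ for all }P\in\Pc\big\}.
\]

\begin{theorem}[Main theorem]\label{T:main}
Let $n\ge3$, $m\ge0$ and $r,s,t\in\Rb$.
\begin{enumerate}
\item The full John system \eqref{john} characterizes the range of \eqref{I}. So does every system with $Z=\emptyset$.
\item If $r\ge-1/2$, a system $\Pc$ characterizes the range of \eqref{I} if and only if $r\ge r(\Pc)$. The ``only if'' part holds for every real $r$.
\end{enumerate}
\end{theorem}

For subsystems of \eqref{john} the criterion takes a combinatorial form. Call a partition of $\{1,\dots,n\}$ \emph{admissible} if each monomial of $\Pc$ has a factor $p_{ij}$ with $i$ and $j$ in the same block. Let $\kappa$ be the largest number of blocks in an admissible partition.

\begin{corollary}\label{C:comb}
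Let $\Pc$ be a subsystem of \eqref{john} and let $r\ge-1/2$. If $\kappa=1$, then $\Pc$ characterizes the range. If $\kappa\ge3$, it does so if and only if $r\ge m+(\kappa-1)/2$. If $\kappa=2$, it does so if and only if $B_k(\om_0)$ is surjective for all integers $0\le k<m+1/2-r$, where $\om_0=n^{-1/2}(1,\dots,1)$.

In particular, let $\Pc$ consist of the powers $p_{ij}^{m+1}$, where $ij$ runs over the edges of a graph on $\{1,\dots,n\}$. Then $\Pc$ characterizes the range if and only if the graph has at most $\max\{2,\,2(r-m)+1\}$ connected components.
\end{corollary}

\begin{theorem}\label{T:min}
Let $r\ge-1/2$, let $s,t\in\Rb$, and define $N=N(n,m,r)$ by \eqref{N}.
\begin{enumerate}
\item The $N$ John equations
\[
\Jc^{(0)}_{1j}\Jc^{(1)}_{1j}\cdots\Jc^{(m)}_{1j}\vp=0\qquad(2\le j\le N+1)
\]
characterize the range of \eqref{I}. No subsystem of \eqref{john} with fewer equations does.
\item If $m$ is even, the least number of linear combinations of John equations that characterize the range is $N$ for real coefficients and $\lceil N/2\rceil$ for complex coefficients. If $m$ is odd, one real linear combination suffices.
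\end{enumerate}
\end{theorem}

The restriction on $r$ in these results is sharp.

\begin{proposition}\label{P:sharp}
Let $n\ge4$, $m\ge1$ and $r<-1/2$.

{\rm(a)} The system $\{p_{12}^{m+1},\dots,p_{1n}^{m+1}\}$ has critical index $-\infty$, but it does not characterize the range of \eqref{I}.

{\rm(b)} No $n-2$ John equations characterize the range of \eqref{I}.
\end{proposition}

\section{Range characterization using the Fourier transform in the direction variable}

Let $L\ge0$ be the Laplacian of the fibers $S_\om$, regarded as an $SO(n)$-invariant operator on $V$. Replacing $\Delta_\xi$ in \eqref{Wr} with $L$, we obtain a space $F^r$, whose squared norm is $\int\|u(\om,\cdot)\|^2_{H^r(S_\om)}d\om$. Replacing $\Delta_\xi$ with $\Omega$, we obtain the usual Sobolev space $H^r(V)$.

\begin{lemma}\label{L:incl}
There are continuous embeddings
\[
H^r(V)\subset W^r\subset F^r\quad(r\ge0),\qquad F^r\subset W^r\subset H^r(V)\quad(r\le0).
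\]
\end{lemma}

\begin{proof}
From $\Xi_i\xi_k=\delta_{ik}-\xi_i\xi_k$ and $\Xi_i\om_k=-\om_i\xi_k$ we find $[\Xi_i,\Xi_j]=R_{ij}$. So the real vector fields $\Xi_i$ satisfy H\"ormander's bracket condition on $V$. Let $S_k$ be the space of $u\in L^2(V)$ such that $\Xi_{i_1}\cdots\Xi_{i_j}u\in L^2(V)$ for all $j\le k$. The theorem of Rothschild and Stein \cite[Theorem 16]{RS} states that, under the bracket condition, $u\in L^2$ and $\sum\Xi_i^2u\in S_k$ imply $u\in S_{k+2}$ locally. Since $V$ is compact, induction gives $W^{2k}\subset S_{2k}$. This embedding is continuous by the closed graph theorem.

By \eqref{tang}, $\om_i\Xi_j-\om_j\Xi_i$ is the component of the constant vector $v_{ij}$ tangent to $S_\om$. Moreover, $\sum_{i<j}v_{ij}\otimes v_{ij}$ is the identity on $\om^\perp$. Hence $L=-\sum_{i<j}(\om_i\Xi_j-\om_j\Xi_i)^2$, and $S_{2k}\subset F^{2k}$. Also $H^{2k}(V)\subset W^{2k}$, because $\Delta_\xi$ has order two. Thus
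\[
c_k(1+L)^{2k}\le(1+\Delta_\xi)^{2k}\le C_k(1+\Omega)^{2k}
\]
as Hermitian operators on $E_\lambda$, with positive constants independent of $\lambda$. By the L\"owner--Heinz inequality, these relations are preserved under raising to a power $\theta\in[0,1]$ and are reversed for $\theta\in[-1,0]$. Take $\theta=r/(2k)$ with $k$ large, and sum over $\lambda$.
\end{proof}

Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$ in each fiber. It commutes with $SO(n)$, and it vanishes on $E_\lambda$ unless $l\le C(1+\lambda)^{1/2}$. Consequently, if $|b_l|\le C(1+l)^\beta$ with $\beta\ge0$, then
\begin{equation}\label{mult}
\sum_lb_l\Pi_l:H^r(V)\to H^{r-\beta}(V)\quad\text{and}\quad \sum_lb_l\Pi_l:F^r\to F^{r-\beta}
\end{equation}
are bounded for all $r$. Such operators are continuous on $\Dc'(V)$ and commute with multiplication by smooth functions of $\om$. In particular,
\[
\Pi=\Pi_m+\Pi_{m-2}+\Pi_{m-4}+\cdots
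\]
is the fiberwise projection onto restrictions of forms of degree $m$. A smooth function $u$ satisfies $\Pi u=u$ if and only if it equals
\[
u_\Phi(\om,\xi)=\la\Phi(\om),\xi^m\ra
\]
for a smooth symmetric $m$-tensor field $\Phi$ on $\Sb^{n-1}$. This field is unique, and we regard $\Phi(\om)$ as a tensor on $\Rb^n$ whose contraction with $\om$ is zero.

\begin{lemma}\label{L:range}
An element $\vp\in H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1})$ lies in the range of \eqref{I} if and only if $\Pi\vp_\rho=\vp_\rho$ for almost every $\rho$.
\end{lemma}

\begin{proof}
The subspace $\{u\in W^r:\Pi u=u\}$ is closed, since $\Pi$ is continuous on $\Dc'(V)$. Together with \eqref{slice}, this proves necessity.

If $u$ lies in this subspace, then so does every $u_\lambda$, and $\sum u_\lambda$ converges to $u$ in $W^r$. Hence the elements of the form $\vp_\rho=\chi(\rho)u_\Phi$, with $\chi\in C_0^\infty(0,\infty)$ and smooth $\Phi$, span a dense subspace of $\{\vp:\Pi\vp_\rho=\vp_\rho\text{ a.e.}\}$. By \eqref{slice}, such an element equals $If$, where
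\[
\wh f(y)=(2\pi)^{-1/2}\chi(|y|)\Phi(y/|y|).
\]
This field is solenoidal and belongs to $\Sc_0$. As the range of \eqref{I} is closed, sufficiency follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:spaces}]
(a) For integer $r\ge0$, \eqref{norm} is the norm of \cite{KS1,KS2} written in polar coordinates. The Reshetnyak formula of \cite{KS1} says that the norm of a solenoidal field is also the one in Definition \ref{def}. The only difference is that \cite{KS1,KS2} complete $\Sc$ instead of $\Sc_0$. For $t>-n/2$ the weight $\rho^{2t+n-1}$ is integrable at zero, so $\Sc(T\Sb^{n-1})$ is contained in our space $H^{(r,s+1/2)}_{t+1/2}(T\Sb^{n-1})$. By Lemma \ref{L:range}, the ray transforms of solenoidal Schwartz fields lie in the range of \eqref{I}. Hence the completions agree.

(b) For $t<(n-2)/2$ and large $K$, the Cauchy--Schwarz inequality gives
\[
\int_0^\infty\|\vp_\rho\|_{W^r}\,\rho^{n-2}(1+\rho)^{-K}d\rho\le C\|\vp\|_{H^{(r,s+1/2)}_{t+1/2}} .
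\]
So $\wh\vp$ is the tempered distribution $g\mapsto\int_0^\infty\la\vp_\rho,g(\rho\,\cdot,\cdot)\ra\rho^{n-2}d\rho$. By \eqref{DP} and the density of $\Sc_0$, the Fourier transform of $P(\Jc)\vp$ is given by the same integral with $(\I\rho)^{m+1}D_P\vp_\rho$ in place of $\vp_\rho$. It vanishes exactly when \eqref{weak} holds.

(c) In a local orthonormal frame, $u_\Phi$ is a combination of finitely many fixed, linearly independent functions of $\xi$, whose coefficients are the components of $\Phi$. Thus $\|u_\Phi\|_{H^r(V)}\asymp\|\Phi\|_{H^r(\Sb^{n-1})}$. In view of Lemma \ref{L:incl}, it remains to prove
\begin{equation}\label{korn}
\|u_\Phi\|_{H^r(V)}\le C\|u_\Phi\|_{W^r}.
\end{equation}
The vector field
\begin{equation}\label{G}
G=-\sum_i\om_i\Xi_i=\la\xi,\partial_\om\ra-\la\om,\partial_\xi\ra
\end{equation}
generates the geodesic flow of $\Sb^{n-1}$. Therefore $Gu_\Phi=\la d\Phi,\xi^{m+1}\ra$, where $d$ is the symmetrized covariant derivative. The symbol of $d$ is injective, so $\|\Phi\|_{H^1}\le C(\|d\Phi\|_{L^2}+\|\Phi\|_{L^2})$. This proves \eqref{korn} for $r=1$.

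Now let $u=\Pi u\in E_\lambda$ have unit $L^2$-norm, and put $A=(1+\lambda)^{-1}(1+\Delta_\xi)$ on $E_\lambda$. We have $0\le A\le C$ and, by the case $r=1$, $(Au,u)\ge c>0$, with constants independent of $\lambda$. Hence $(A^ru,u)\ge c^r$ for $r\ge1$ by Jensen's inequality, and $(A^ru,u)\ge C^{r-1}c$ for $0\le r\le1$. Summation over $\lambda$ gives \eqref{korn}.
\end{proof}

We now introduce the second Fourier transform. For $\alpha>1-n$, set
\begin{equation}\label{Lam}
\Lambda_\alpha=2^{\alpha+(n-1)/2}\sum_{l=0}^\infty(-\I)^l\,\frac{\Gamma\big((l+\alpha+n-1)/2\big)}{\Gamma\big((l-\alpha)/2\big)}\,\Pi_l .
\end{equation}
Bochner's formula states that, for $g\in C^\infty(S_\om)$, the Fourier transform of the function $|\xi|^\alpha g(\xi/|\xi|)$ on $\om^\perp$ coincides for $\eta\ne0$ with $|\eta|^{-\alpha-n+1}(\Lambda_\alpha g)(\eta/|\eta|)$. See \cite[Chapter IV, Section 4]{SW} for $1-n<\alpha<0$; the remaining values follow by analytic continuation in $\alpha$. From now on,
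\[
\gamma=m+(n-1)/2 .
\]
Let $l\equiv m\pmod2$. The coefficient of $\Pi_l$ in $\Lambda_m$ is zero if $l\le m$. If $l>m$, it is nonzero, and its modulus is comparable to $(1+l)^\gamma$ by Stirling's formula. All coefficients of $\Lambda_{-1}$ are nonzero.

\begin{lemma}\label{L:second}
Let $u\in\Dc'(V)$ have parity $m$, and put $\mu=\Lambda_mu$. Then $\mu$ has parity $m$, $\Pi\mu=0$, and the following statements hold.

{\rm(a)} $\mu=0$ if and only if $u=\Pi u$.

{\rm(b)} $D_Pu=0$ if and only if $\wt P\mu=0$.

{\rm(c)} If $u\in W^r$ and $r\le\gamma$, then $\mu\in H^{r-\gamma}(V)$.
\end{lemma}

\begin{proof}
The first assertions and (a) follow from the description of the coefficients of $\Lambda_m$.

To prove (b), first let $u$ be smooth. Fix $\om$ and put $\psi(\xi)=|\xi|^mu(\om,\xi/|\xi|)$ on $\om^\perp$. The distribution $P(\la v_{ij},\partial_\xi\ra)\psi$ is homogeneous of degree $-1$. Away from the origin it equals $|\xi|^{-1}(D_Pu)(\om,\xi/|\xi|)$, which is locally integrable since $n-1\ge2$. The difference is supported at the origin and is homogeneous of degree $-1>1-n$, so it is zero. Taking Fourier transforms, we obtain
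\begin{equation}\label{inter}
\Lambda_{-1}D_Pu=\I^{m+1}\wt P\,\Lambda_mu .
\end{equation}
By continuity, \eqref{inter} holds for all $u\in\Dc'(V)$. Since $\Lambda_{-1}$ is injective on $\Dc'(V)$, (b) follows.

For (c) we use Lemma \ref{L:incl} and \eqref{mult}. If $0\le r\le\gamma$, then $u\in F^r$ and $\mu\in F^{r-\gamma}\subset H^{r-\gamma}(V)$. If $r<0$, then $u\in H^r(V)$, and again $\mu\in H^{r-\gamma}(V)$.
\end{proof}

\begin{lemma}[Main lemma]\label{L:main}
Let $\Pc$ be a system. Consider solutions $u\in W^r$ of parity $m$ of the equations
\begin{equation}\label{sys}
D_Pu=0\qquad(P\in\Pc).
\end{equation}

{\rm(a)} If $r\ge\max\{-1/2,r(\Pc)\}$, every solution satisfies $u=\Pi u$.

{\rm(b)} If $r<r(\Pc)$, there is a solution $u\ne0$ with $\Pi u=0$.
\end{lemma}

Section 4 is devoted to this lemma. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{T:main}]
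If $u=\Pi u$, then $D_Pu=0$ for every $P$ by Lemma \ref{L:second}. So, by Lemma \ref{L:range} and \eqref{weak}, elements of the range satisfy all the equations. For the same reason, $\Pc$ characterizes the range if every solution $u\in W^r$ of \eqref{sys} of parity $m$ satisfies $u=\Pi u$. Conversely, suppose that some such solution has $u\ne\Pi u$. Then $\vp_\rho=\chi(\rho)u$, with $0\ne\chi\in C_0^\infty(0,\infty)$, solves the equations and lies outside the range. Thus statement (2) follows from Lemma \ref{L:main}.

If $Z=\emptyset$, then \eqref{sys} implies $\Lambda_mu=0$, and hence $u=\Pi u$, by Lemma \ref{L:second}. No restriction on $r$ is needed here. The full John system contains all the powers $p_{ij}^{m+1}$, and
\begin{equation}\label{one}
\sum_{i<j}(\om_i\eta_j-\om_j\eta_i)^2=1\quad\text{on }V .
\end{equation}
So $Z=\emptyset$ for this system, which proves (1).
\end{proof}

\section{Proof of Lemma \ref{L:main}}

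We use the following standard facts on semialgebraic sets \cite[Chapters 2, 3 and 9]{BCR}. A set defined by a first order formula built from polynomial inequalities is semialgebraic (Tarski--Seidenberg). A semialgebraic set is a finite disjoint union of smooth semialgebraic submanifolds, and its closure has the same dimension. Thus a semialgebraic subset of $\Sb^{n-1}$ either has interior points or has dimension at most $n-2$. A closed semialgebraic set becomes a smooth submanifold after removal of a closed semialgebraic subset of smaller dimension. Finally, the target of a continuous semialgebraic map has a finite semialgebraic partition over each piece of which the map is a trivial topological bundle (Hardt).

\begin{lemma}\label{L:supp}
Let $O\subset V$ be open, let $\mu\in H^{-\sigma}(V)$, and let $c\ge1$ and $k\ge0$ be integers. Suppose that $O\cap\operatorname{supp}\mu\subset M$.

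{\rm(a)} Let $M$ be a closed submanifold of $O$ of codimension $c$, and let $\sigma\le k+c/2$. Then $\la\mu,g\ra=0$ for every $g\in C_0^\infty(O)$ whose derivatives of orders less than $k$ vanish on $M$.

{\rm(b)} Let $M\subset V$ be semialgebraic of codimension at least $c$, and let $\sigma\le c/2$. Then $\mu=0$ in $O$.
\end{lemma}

\begin{proof}
(a) This is a classical argument. By a partition of unity, we may assume that $\mu$ has compact support in a chart with coordinates $(w',w'')$, where $w''\in\Rb^c$ and $M=\{w''=0\}$. By \cite[Theorem 2.3.5]{Ho}, $\mu$ is a finite sum $\sum_\beta\mu_\beta(w')\otimes\partial^\beta\delta(w'')$. Its Fourier transform $\wh\mu(\zeta',\zeta'')$ is a polynomial in $\zeta''$. For almost every $\zeta'$, this polynomial is square integrable with the weight $(1+|\zeta''|^2)^{-\sigma}$. It is therefore zero or of degree less than $\sigma-c/2\le k$. Thus $\mu_\beta=0$ for $|\beta|\ge k$, which proves (a).

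(b) We may assume that $M$ is closed. Let $M'\subset M$ be a closed semialgebraic subset of smaller dimension such that $M\setminus M'$ is a submanifold. By (a) with $k=0$, $\mu$ vanishes in $O\setminus M'$. Now use induction on $\dim M$.
\end{proof}

We write $z=z(\Pc)$ in the rest of the section.

\begin{lemma}\label{L:gen}
There is a closed semialgebraic set $\Sigma\subset\Sb^{n-1}$ of dimension at most $n-2$ such that $U=\Sb^{n-1}\setminus\Sigma$ and $Z_U=Z\cap\pr^{-1}(U)$ have the following properties.

{\rm(a)} If $z=-1$, then $Z_U=\emptyset$. If $z\ge0$, then $\dim Z_U=n-1+z$, and $Z_U$ contains a submanifold of this dimension on which $\pr$ is a submersion.

{\rm(b)} If $z=0$, then near each point of $U$ we have $Z_\om=\{\pm\eta_1(\om),\dots,\pm\eta_\nu(\om)\}$, where $\nu\ge0$ and the $2\nu$ points are distinct and depend smoothly on $\om$.
\end{lemma}

\begin{proof}
Decompose $Z$ into finitely many smooth semialgebraic submanifolds $M_i$. The critical values of the maps $\pr|_{M_i}$ form a semialgebraic set, which has measure zero by Sard's theorem. Let $\Sigma$ be the union of its closure and the boundaries of the pieces of a Hardt partition for $\pr|_Z$.

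If $M_i$ meets $\pr^{-1}(U)$, its fibers have dimension $\dim M_i-(n-1)$ over a nonempty open subset of $U$ and are empty over the rest of $U$. This gives (a).

If $z=0$, the part of $Z$ over a small ball in $U$ is a finite disjoint union of graphs of continuous maps, by Hardt triviality. Near any point of such a graph, the manifold $M_i$ containing that point is the graph of a smooth map, and the two graphs must coincide there. Since $Z_\om=-Z_\om$, we obtain (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:main}(a)]
The spaces $W^r$ decrease as $r$ grows, so we may assume that $r=\max\{-1/2,r(\Pc)\}$. Then $r<\gamma$. Put $\mu=\Lambda_mu$ and $\sigma=\gamma-r$. By Lemma \ref{L:second}, $\mu$ has parity $m$ and
\begin{equation}\label{mu}
\mu\in H^{-\sigma}(V),\qquad\Pi\mu=0,\qquad\wt P\mu=0\quad(P\in\Pc).
\end{equation}
In particular, $\operatorname{supp}\mu\subset Z$. We claim that, after a possible enlargement of $\Sigma$,
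\begin{equation}\label{claim}
\mu=0\quad\text{in }\pr^{-1}(U).
\end{equation}

This is clear if $z=-1$. If $z\ge1$, the set $Z_U$ has codimension $n-2-z\ge1$ in $V$, and $\sigma=(n-2-z)/2$. So \eqref{claim} follows from Lemma \ref{L:supp}(b).

Let $z=0$ and put $k=\min\{k(\Pc),m+1\}$. Then $r=m+1/2-k$ and $\sigma=k+(n-2)/2$. The set $Z_U$ is a closed submanifold of $\pr^{-1}(U)$ of codimension $n-2$. For $k=0$, Lemma \ref{L:supp}(a) gives \eqref{claim}.

For $k\ge1$, the map $B_{k-1}(\om)$ is surjective for almost every $\om$. Jets can be represented by polynomials of bounded degree on $\Rb^n$, and $\nu$ is bounded on $U$. So the set of $\om\in U$ where surjectivity fails is semialgebraic. We add its closure to $\Sigma$. Over a small ball $U'\subset U$, the map $B=B_{k-1}(\om)$ is now given by a smooth matrix, and it has the smooth right inverse $B^*(BB^*)^{-1}$.

Let $g\in C_0^\infty(\pr^{-1}(U'))$ have parity $m$. Apply the right inverse to the jets of $g(\om,\cdot)$ at the points $\eta_a(\om)$. We obtain forms $q(\om,\cdot)$ and jets $h_{a,P}(\om)$ that are smooth and compactly supported in $\om\in U'$. Choose functions $h_P\in C_0^\infty(\pr^{-1}(U'))$, odd in $\eta$, with the jets $h_{a,P}(\om)$ at $\eta_a(\om)$. The function
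\[
g'=g-q-\sum_{P\in\Pc}h_P\wt P
\]
has parity $m$, so its fiber derivatives of orders less than $k$ vanish at all the points $\pm\eta_a(\om)$. As $Z_U$ is a union of smooth graphs over $U'$, all derivatives of $g'$ of orders less than $k$ vanish on $Z_U$. Lemma \ref{L:supp}(a) gives $\la\mu,g'\ra=0$, and \eqref{mu} gives $\la\mu,q\ra=\la\mu,h_P\wt P\ra=0$. Thus $\la\mu,g\ra=0$. Since $\mu$ also annihilates functions of the opposite parity, \eqref{claim} is proved.

For $\chi\in C_0^\infty(U)$ we now have $\Lambda_m(\chi u)=\chi\mu=0$. By Lemma \ref{L:second}(a), $\chi(u-\Pi u)=0$. So $u-\Pi u$ is supported in the semialgebraic set $\pr^{-1}(\Sigma)$, which has codimension at least one. On the other hand, $u\in W^{-1/2}\subset H^{-1/2}(V)$, and $\Pi$ preserves $H^{-1/2}(V)$ by \eqref{mult}. Lemma \ref{L:supp}(b) with $c=1$ gives $u-\Pi u=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:main}(b)]
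We work over a small coordinate ball $U'\subset U$, chosen below. A smooth orthonormal frame of $\om^\perp$ identifies $\pr^{-1}(U')$ with $U'\times\Sb^{n-2}$. The operators $L$, $\Pi$ and $\Lambda_m$ then act in the second variable and do not depend on $\om$. We first construct a nonzero smooth family of distributions $\mu_\om\in\Dc'(\Sb^{n-2})$ of parity $m$, compactly supported in $\om\in U'$, such that
\begin{equation}\label{fam}
\Pi\mu_\om=0,\qquad\wt P(\om,\cdot)\mu_\om=0\quad(P\in\Pc),
\end{equation}
and, for every multi-index $\beta$,
\begin{equation}\label{reg}
\sup_\om\|\partial_\om^\beta\mu_\om\|_{H^{r-\gamma-|\beta|}(\Sb^{n-2})}<\infty .
\end{equation}
For $g\in C^\infty(\Sb^{n-2})$, write $g^\sharp(\eta)=g(\eta)+(-1)^mg(-\eta)$.

\emph{The case $z\ge1$.} By Lemma \ref{L:gen}(a), we can choose $U'$, a ball $Q\subset\Rb^z$ and a smooth map $\eta:U'\times Q\to\Sb^{n-2}$ such that each $\eta(\om,\cdot)$ is an embedding with image in $Z_\om$. We may assume that the image lies in an open hemisphere. Let $K$ be the dimension of the space of forms of degree $m$ on $\Rb^{n-1}$. Fix linearly independent functions $b_0,\dots,b_K\in C_0^\infty(Q)$ and put
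\[
\la\mu_\om,g\ra=\sum_{i=0}^Kc_i(\om)\int_Qb_i(\tau)\,g^\sharp(\eta(\om,\tau))\,d\tau .
\]
This is a measure on $Z_\om$, so it is annihilated by the symbols. It is nonzero whenever $c(\om)\ne0$. The condition $\Pi\mu_\om=0$ is a system of $K$ linear equations, with smooth coefficients, for the $K+1$ unknowns $c_i(\om)$. Near a point where its rank is maximal, the solutions form a smooth vector bundle of positive rank. We take for $c$ a nonzero compactly supported smooth section.

The number $\la\partial^\beta_\om\mu_\om,g\ra$ is an integral, with bounded coefficients, of derivatives of $g$ of orders at most $|\beta|$ over a compact piece of a submanifold of codimension $n-2-z$. The assumption $r<r(\Pc)$ means that $\gamma-r>(n-2-z)/2$. By the trace theorem, the integral is bounded by $C\|g\|_{H^{\gamma-r+|\beta|}}$ uniformly in $\om$. This is \eqref{reg}.

\emph{The case $z=0$.} Here $k=k(\Pc)$ is finite, since $r<r(\Pc)$. The set where $B_k(\om)$ is not surjective is semialgebraic and has positive measure. So it contains a ball $U'\subset U$ as in Lemma \ref{L:gen}(b), on which we may assume the rank of $B_k(\om)$ to be constant. The linear functionals annihilating the image of $B_k(\om)$ form a smooth vector bundle of positive rank over $U'$. Let $\ell$ be a nonzero compactly supported smooth section, and put
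\[
\la\mu_\om,g\ra=\ell(\om)\Big(\big(j^k_{\eta_a(\om)}g^\sharp\big)_{a=1}^\nu\Big).
\]
This family is nonzero, and \eqref{fam} follows from \eqref{B}. The number $\la\partial^\beta_\om\mu_\om,g\ra$ is bounded by $C\|g\|_{C^{k+|\beta|}}$. The assumption $r<r(\Pc)$ means that $\gamma-r>k+(n-2)/2$, so \eqref{reg} follows from the Sobolev embedding theorem.

In both cases $\mu_\om$ contains only harmonics of degrees $l>m$ with $l\equiv m\pmod2$. On these, $\Lambda_m$ is invertible. Define $u(\om,\cdot)=\Lambda_m^{-1}\mu_\om$ and extend $u$ by zero to $V$. Then $u\ne0$, $u$ has parity $m$, and $\Pi u=0$. By Lemma \ref{L:second}(b), $u$ solves \eqref{sys}. By \eqref{reg},
\begin{equation}\label{regu}
\sup_\om\|\partial_\om^\beta u(\om,\cdot)\|_{H^{r-|\beta|}(\Sb^{n-2})}<\infty\quad\text{for all }\beta .
\end{equation}

It remains to check that $u\in W^r$. If $r\le0$, then $u\in F^r\subset W^r$ by Lemma \ref{L:incl}. If $r>0$, choose an integer $j\ge r$ and use the inequality
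\[
(a+b)^r\le2^r\big(b^r+a^jb^{r-j}\big)\qquad(a\ge0,\ b>0)
\]
with $a=|\zeta|^2$ and $b=1+l(l+n-3)$. Here $\zeta$ is the Fourier variable dual to the coordinates on $U'$, and $l$ is the degree of a spherical harmonic. Together with \eqref{regu} for $|\beta|=0$ and $|\beta|=j$, it gives $u\in H^r(V)\subset W^r$.
\end{proof}

\section{Minimal subsystems}

We will use the following observation several times:
\begin{equation}\label{pair}
\text{if $Z_\om$ is one pair of points for almost every $\om$, then } r(\Pc)\le-1/2 .
\end{equation}
Indeed, let $Z_\om=\{\pm\eta_1\}$. Use the chart $\tau\mapsto(\eta_1+\tau)/|\eta_1+\tau|$ on $S_\om$, where $\tau\in\om^\perp\cap\eta_1^\perp$. In this chart, forms of degree $m$ become arbitrary polynomials of degree at most $m$ in $\tau$, multiplied by $(1+|\tau|^2)^{-m/2}$. So $B_k(\om)$ is surjective for $k\le m$, and $k(\Pc)\ge m+1$.

\begin{proof}[Proof of Corollary \ref{C:comb}]
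Let all coordinates of $\om$ be nonzero. The substitution $\theta_i=\eta_i/\om_i$ identifies $\om^\perp$ with $\Rb^n/\Rb(1,\dots,1)$, and
\[
\om_i\eta_j-\om_j\eta_i=\om_i\om_j(\theta_j-\theta_i).
\]
All symbols of $\Pc$ vanish at $\theta$ if and only if $\theta$ is constant on the blocks of an admissible partition. For a partition with $j$ blocks, such vectors form a subspace of dimension $j-1$ in the quotient. Hence $z(\Pc)=\kappa-2$.

Up to nonzero constant factors, the symbols written in the variables $\theta$ do not depend on $\om$. A linear isomorphism induces a diffeomorphism of the unit spheres, under which forms of a given degree correspond up to a fixed positive factor. It therefore preserves the surjectivity of \eqref{B}. So for $\kappa=2$ it suffices to test surjectivity at $\om_0$. The first assertions now follow from Theorem \ref{T:main}.

For a graph, $\kappa$ is the number of connected components. If $\kappa=2$, there is only one admissible partition with two blocks, and \eqref{pair} applies.
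\end{proof}

\noindent\textbf{Example.} The interpolation condition cannot be omitted. Let $n=4$, $m=1$ and $\Pc=\{p_{12}p_{34},\,p_{13}p_{24}\}$. Then $\kappa=2$, and $Z_{\om_0}$ consists of four pairs of points, one for each partition into a triple and a singleton. Linear forms on $\om_0^\perp$ form a space of dimension three, so $k(\Pc)=0$ and $r(\Pc)=3/2$. An explicit solution of \eqref{sys} that is not a polynomial in $\xi$ is $\sum_{i=1}^4\om_i\xi_i\log|\xi_i|$. In contrast, $\{p_{12}^2,p_{13}^2\}$ characterizes the range for all $r\ge-1/2$.

\begin{proof}[Proof of Theorem \ref{T:min}]
(1) The given equations correspond to a graph with $n-N$ components. By \eqref{N}, either $n-N=2$ or $n-N\le2(r-m)+1$. So they characterize the range by Corollary \ref{C:comb}.

At least one equation is needed, by Lemma \ref{L:range}. Suppose that a subsystem $\Pc$ of $K\le n-3$ equations characterizes the range. Choose one linear factor of each symbol. These $K$ linear forms vanish on a subspace of $\om^\perp$ of dimension at least $n-1-K$. Hence
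\begin{equation}\label{low}
z(\Pc)\ge n-2-K\ge1 .
\end{equation}
Theorem \ref{T:main} gives $r\ge m+(n-1-K)/2$, that is, $K\ge n-1-2(r-m)$. Thus every subsystem characterizing the range has at least $N$ equations.

(2) If $m$ is odd, the symbol of $P=(\sum_{i<j}p_{ij}^2)^{(m+1)/2}$ equals $1$ by \eqref{one}, and Theorem \ref{T:main}(1) applies.

Let $m$ be even, and let $\Pc$ consist of $K\le n-3$ real polynomials. Their symbols define an odd continuous map $S_\om\to\Rb^K$. By the Borsuk--Ulam theorem, $Z_\om$ meets every great $K$-dimensional sphere in $S_\om$. If we had $\dim Z_\om+K<n-2$, almost every rotation of such a sphere would miss $Z_\om$, by the transversality theorem. So \eqref{low} holds again, and the lower bound $N$ follows as in (1).

If $K$ complex polynomials characterize the range, then so do their real and imaginary parts. Hence $2K\ge N$. Conversely, consider the $\lceil N/2\rceil$ polynomials
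\[
(p_{12}+\I p_{13})^{m+1},\quad(p_{14}+\I p_{15})^{m+1},\ \dots,
\]
where the last one is $p_{1,N+1}^{m+1}$ if $N$ is odd. They have the same set $Z$ as the system in (1). If $N\le n-3$, they therefore have the same critical index. If $N=n-2$, then \eqref{pair} applies. In both cases they characterize the range.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
(a) The graph of the system is connected, so $z(\Pc)=-1$. Define $u\in\Dc'(V)$ by
\[
u=\delta(\om_1)\,\psi(\xi),\qquad\psi(\xi)=\frac{\xi_1\,\xi_2^{m+1}}{\xi_2^2+\dots+\xi_n^2}.
\]
The function $\psi$ is homogeneous of degree $m$, has parity $m$, and satisfies $|\psi|\le|\xi_1|$ on $V$. If $\om_1=0$, then $v_{1j}=-\om_je_1$. Since $\psi$ is linear in $\xi_1$ and $m+1\ge2$, $u$ solves \eqref{sys}. If moreover $\om\ne\pm e_2$, then $\psi$ is not a polynomial on $\om^\perp$, because a positive definite quadratic form in $n-2\ge2$ variables does not divide a power of a nonzero linear form. So $u\ne\Pi u$. It remains to show that $u\in W^{-\sigma}$ for $1/2<\sigma\le1$.

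The flow $T_\theta$ of the field \eqref{G} is $2\pi$-periodic and preserves the measure of $V$. Almost every orbit crosses $Y=\{\om_1=0\}$ twice, and $G\om_1=\xi_1$. Hence the finite measure $d\varsigma=|\xi_1|\,\delta(\om_1)\,d\om\,d\xi$ on $Y$ satisfies
\[
\int_Y\int_0^{2\pi}h(T_\theta w)\,d\theta\,d\varsigma(w)=2\int_Vh\,d\om\,d\xi .
\]
For $g\in C^\infty(V)$, the Sobolev embedding on the circle now gives
\[
|\la u,g\ra|^2\le C\int_Y|g|^2d\varsigma
\le C'\int_Y\|\theta\mapsto g(T_\theta w)\|^2_{H^\sigma(\Sb^1)}\,d\varsigma(w)
=2C'\big((1-G^2)^\sigma g,g\big).
\]
The field $G$ commutes with $SO(n)$, and $0\le-G^2\le\Delta_\xi$ by \eqref{G}. By the L\"owner--Heinz inequality on each $E_\lambda$, the last expression is at most $2C'\|g\|^2_{W^\sigma}$. Thus $u\in W^{-\sigma}$.

(b) Suppose that a system $\Pc$ of $n-2$ monomials characterizes the range. As in the proof of \eqref{low}, $z(\Pc)\ge0$. By Theorem \ref{T:main}(2), $r(\Pc)<-1/2$. So $z(\Pc)=0$ and $k(\Pc)\ge m+2$. Fix $\om$ such that $Z_\om=\{\pm\eta_1,\dots,\pm\eta_\nu\}$ is finite and $B_{m+1}(\om)$ is surjective.

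The symbols are products of real linear forms, so their common complex projective zeros are just the points $[\eta_a]$. Let $\mathcal O_a$ be the local ring at $[\eta_a]$, and let $\mathcal I_a$ be the ideal generated by the symbols. By B\'ezout's theorem,
\[
\sum_{a=1}^\nu\dim\mathcal O_a/\mathcal I_a=(m+1)^{n-2}.
\]
In the affine chart $\eta_a+\tau$, each linear factor is either a unit or a linear form in $\tau$. Thus $\mathcal I_a$ is generated by homogeneous polynomials in $\tau$. By the surjectivity of $B_{m+1}(\om)$, each monomial $\tau^\beta$ with $|\beta|=m+1$ is the sum of a polynomial of degree at most $m$, an element of $\mathcal I_a$, and a term of order at least $m+2$. Comparing homogeneous parts of degree $m+1$, we find $\tau^\beta\in\mathcal I_a$.

Using the surjectivity once more, we conclude that forms of degree $m$ on $\om^\perp$ map onto $\bigoplus_a\mathcal O_a/\mathcal I_a$. Therefore
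\[
(m+1)^{n-2}\le\binom{m+n-2}{n-2}=\prod_{i=1}^{n-2}\Big(1+\frac mi\Big),
\]
which is false for $m\ge1$ and $n\ge4$.
\end{proof}

\end{document}
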